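\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=red]{hyperref}
\calclayout
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{claim}[equation]{Claim}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\ree}{\mathbb{R}^{n+1}}
\newcommand{\dd}{\mathbb{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\nn}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sbf}{\mathbf{S}}
\newcommand{\one}{\mathbf{1}}
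\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\LD}{LD}
\DeclareMathOperator{\Top}{Top}
\DeclareMathOperator{\Tree}{Tree}

\begin{document}

\title[Quantitative Fatou theorems: a short proof]{A Short Proof that Quantitative Fatou Theorems Characterize Uniform Rectifiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bortz and Hofmann that characterizes uniformly rectifiable boundaries by a quantitative Fatou theorem. It uses only standard elliptic estimates and two geometric characterizations of uniform rectifiability from the theory of David and Semmes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By Fatou's theorem, a bounded harmonic function in the half-plane makes only finitely many jumps of a given size $\eps$ on its way to almost any boundary point. Garnett \cite[Chapter VIII]{G} showed that the number of jumps, counted along lacunary sequences, obeys a bound of Carleson type. He derived this from $\eps$-approximability, and Kenig, Koch, Pipher and Toro \cite{KKPT} carried the argument over to elliptic operators in Lipschitz domains. Bortz and Hofmann \cite{BH} then found a formulation that needs no connectivity: one counts jumps along a chosen component of each Whitney region. They proved that the resulting estimate characterizes uniform rectifiability.

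We give a direct proof of their theorem, in the following form. The terminology is explained in Section \ref{s2}.

\begin{theorem}\label{tmain}
Let $\Omega\subset\ree$, $n\ge2$, be an open set with the interior corkscrew condition and with $n$-dimensional ADR boundary. Let $\cL=-\dv A\nabla$ be a real uniformly elliptic operator, not necessarily symmetric, satisfying \eqref{point} and \eqref{L1}. The following are equivalent.
\begin{enumerate}
\item[(a)] $\partial\Omega$ is uniformly rectifiable.
\item[(b)] There are a subcatalog and a constant $C$ such that
\[
\int_R \nn^Ru(x,\eps)\,d\sigma(x)\le C\eps^{-2}\sigma(R)
\]
for all cubes $R\in\dd$, all $\eps\in(0,1]$, and all solutions of $\cL u=0$ or of $\cL^*u=0$ in $\Omega$ with $|u|\le1$.
\item[(c)] For some subcatalog and some $C$, this estimate holds for $\eps=1/2$, all $R\in\dd$, and all solutions of $\cL u=0$ with $|u|\le 1$.
\end{enumerate}
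\end{theorem}

The quantitative Fatou theorem of \cite{BH} asks for the estimate in (b) with an unspecified dependence on $\eps$, so it lies between (b) and (c). Thus Theorem \ref{tmain} contains the main theorem of \cite{BH}.

The original proof rests on two long papers. To obtain the Fatou estimate, it uses the chord-arc subdomains and the $\eps$-approximability theorem of \cite{HMM}; the latter depends on $N<S$ estimates. For the converse, it constructs special solutions, combines them with random signs, obtains corona decompositions for the elliptic measures of $\cL$ and $\cL^*$, and then appeals to \cite{AGMT}, where the key tool is an Alt--Caffarelli--Friedman monotonicity formula. Cao, Hidalgo-Palencia and Martell \cite{CHM} later showed that a corona decomposition for one operator is enough. They use a perturbation theorem to reduce to symmetric matrices, and then adapt the weak half-space approximation argument of \cite{HLMN}.

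None of these results is needed here. Besides standard elliptic estimates, we quote two statements about sets: the criterion of bilateral approximation by unions of planes (Lemma \ref{baup}) and the bilateral corona decomposition (Lemma \ref{corona}). The savings come from three observations.

First, the low density cubes of elliptic measure are packed by testing the hypothesis on one solution, whose boundary values are $\pm1$ with alternating signs (Claim \ref{pack}). The stopping time and the disjoint sets that carry the data come from \cite{GMT,AGMT,BH}; see also \cite{G2}, where such sets are related to interpolating sequences.

Second, one identity bounds $\int v|\nabla^2v|^2$ for a Green function $v$, whether or not $A$ is symmetric. A compactness argument then produces a hyperplane lying close to the boundary, and a change of scale shows that this is already enough. Integrations by parts of this kind go back to \cite{LV,HLMN,HMT}, and compactness is used for a related purpose in \cite{HMMTZ}. Our one-sided condition on planes is a variant of conditions in \cite{DS2,NTV}.

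Third, in a half-space a single use of the divergence theorem on each stopping time region counts the jumps, with no $N<S$ estimate and no approximant. The stopping time is Garnett's \cite{G} (see also \cite{HR}), and the vector field encodes an integration by parts of the type used in \cite{KP,DPP}. We reach the half-space by lifting the corona graphs off the boundary, as is done in the parabolic setting in \cite{BHHLN}.

The implication (c)$\Rightarrow$(a) is Theorem \ref{tA}, and (a)$\Rightarrow$(b) is Theorem \ref{tB}. The implication (b)$\Rightarrow$(c) is trivial.

\section{Preliminaries}\label{s2}

Throughout, $\Omega\subset\ree$ is open, $n\geq 2$, and $E=\partial\Omega$. We put $\sigma=H^n|_E$, $\delta(X)=\dist(X,E)$ for $X\in\ree$, and $\Delta(x,r)=E\cap B(x,r)$. Implicit constants may depend on $n$, on the constants in the hypotheses, and on the parameters $\eta,K,\tau$ below. We call these the allowable parameters.

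\begin{definition}[\bf ADR, corkscrews, UR]
The set $E$ is \emph{ADR} if $\sigma(\Delta(x,r))\approx r^n$ for all $x\in E$ and $0<r<\diam E$. The \emph{interior corkscrew condition} says that each $\Omega\cap B(x,r)$, for the same $x$ and $r$, contains a ball of radius $cr$. We always assume both. The set $E$ is \emph{uniformly rectifiable} (UR) if, in addition, each such $\Delta(x,r)$ meets the image of an $n$-dimensional ball of radius $r$ under some $C$-Lipschitz map in a set of measure at least $cr^n$.
\end{definition}

\begin{definition}[\bf Coefficients]
The matrix $A$ is real, bounded, uniformly elliptic and locally Lipschitz in $\Omega$, and $\cL^*=-\dv A^T\nabla$. We consider the following conditions, where $x\in E$ and $0<r<\diam E$:
\begin{gather}
|\nabla A|\le C/\delta\quad\text{in }\Omega,\label{point}\\
\int_{\Omega\cap B(x,r)}|\nabla A|\le Cr^n,\label{L1}\\
\int_{\Omega\cap B(x,r)}|\nabla A|^2\,\delta\le Cr^n.\label{L2}
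\end{gather}
Given \eqref{point}, condition \eqref{L1} implies \eqref{L2}, and by a covering argument each of them extends to $r\lesssim\diam E$.
\end{definition}

Let $\dd$ be the dyadic cubes of $E$ \cite{DS1,DS2}. They form nested Borel partitions of $E$, one for each side length $\ell(Q)=2^{-k}\lesssim\diam E$. Each $Q$ has a center $x_Q$, with
\[
\Delta(x_Q,a_0\ell(Q))\subset Q,\qquad \diam Q\le\ell(Q),\qquad \sigma(Q)\approx\ell(Q)^n.
\]
A cube is understood to carry its generation, and inclusions between cubes refer to the dyadic tree. A family $\cF\subset\dd$ is \emph{Carleson} if
\[
\|\cF\|:=\sup_{R\in\dd}\frac1{\sigma(R)}\sum_{Q\in\cF,\ Q\subset R}\sigma(Q)<\infty .
\]

\begin{definition}[\bf Whitney regions and subcatalogs {\cite{BH}}]
Decompose $\Omega$ into closed Whitney cubes $J$ with $4\diam J\le\dist(4J,E)\le\dist(J,E)\le40\diam J$. Fix $\eta<1<K$ and a small $\tau>0$. The region $U_Q$ is the union of the interiors of the cubes $(1+\tau)J$ for which
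\[
\eta^{1/4}\ell(Q)\le\ell(J)\le K^{1/2}\ell(Q),\qquad\dist(J,Q)\le K^{1/2}\ell(Q).
\]
A \emph{subcatalog} is a choice of one connected component $V_Q$ of $U_Q$ for each $Q\in\dd$.
\end{definition}

As in \cite{BH}, we take $\eta$ so small and $K$ so large that no $U_Q$ is empty. This is the only use of the corkscrew condition. There is a constant $\kappa\geq2$ such that
\begin{equation}\label{U1}
\ell(Q)/\kappa\le\delta(X)\le|X-x|\le\kappa\ell(Q)\qquad(X\in U_Q,\ x\in Q).
\end{equation}
In Section \ref{s4} we also require $\eta^{1/4}\le(82\sqrt{n+1})^{-1}$. The Whitney cube $J$ containing a point $X$ has $\delta(X)/41\le\diam J\le\delta(X)$, so this ensures that
\begin{equation}\label{U2}
X\in\Omega,\quad \ell(Q)/2\le\delta(X)\le|X-x_Q|\le\ell(Q)\quad\Longrightarrow\quad X\in U_Q.
\end{equation}

\begin{definition}[\bf The counting function {\cite{BH}}]
Fix a subcatalog. For $x\in R\in\dd$, let $\nn^Ru(x,\eps)$ be the supremum of the integers $k_0\geq0$ for which there are cubes and points
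\[
R\supset Q_1\supsetneq\dots\supsetneq Q_{k_0+1}\ni x,\qquad X_k\in V_{Q_k},
\]
with $|u(X_k)-u(X_{k+1})|>\eps$ for $1\le k\le k_0$.
\end{definition}

We write $\omega^X$ for the elliptic measure of $\cL$; its mass is at most $1$. For bounded Borel $f$, the function $X\mapsto\int f\,d\omega^X$ solves $\cL u=0$. We write $G(p,\cdot)$ for the Green function, extended by zero outside $\Omega$. Away from $p$ it is continuous, and it solves $\cL^*G(p,\cdot)=0$ in $\Omega\setminus\{p\}$.

\begin{lemma}[Standard estimates]\label{std}
Let $x\in E$ and $0<r\lesssim\diam E$. There are $\alpha,c>0$ for which the following hold.
\begin{enumerate}
\item[(i)] If $u$ is a solution in a ball $B$ of radius $\rho$ on which $|\nabla A|\lesssim1/\rho$, then $u\in W^{2,2}\cap C^{1,1/2}$ on $\frac12B$, with scale-invariant bounds in terms of $\sup_B|u|$. Moreover $\sup_{\frac12B}|\nabla u|^2\lesssim|B|^{-1}\int_B|\nabla u|^2$.
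\item[(ii)] If $v\ge0$ solves $\cL^*v=0$ in $\Omega\cap B(x,r)$ and vanishes continuously on $\Delta(x,r)$, then $v(X)\lesssim(|X-x|/r)^\alpha\sup_{\Omega\cap B(x,r)}v$ there.
\item[(iii)] $\omega^X(\Delta(x,r))\ge1-C(|X-x|/r)^\alpha$ for $X\in\Omega$.
\item[(iv)] If $p\in\Omega$, $\delta(p)<\diam E$ and $r\le c\,\delta(p)$, then
\[
\omega^p(\Delta(x,r/2))\lesssim r^{n-1}\sup_{B(x,r)}G(p,\cdot)\lesssim\omega^p(\Delta(x,Cr)).
\]
\end{enumerate}
\end{lemma}

For (i) see \cite[Chapter 8]{GT}. For the rest see \cite[Chapter 6]{HKM} and \cite[Section 2]{AGMT}. The first inequality in (iv) follows from the Riesz formula for $\omega^p$ and Caccioppoli's inequality. The second follows from (iii), the bound $G(X,Y)\lesssim|X-Y|^{1-n}$ and the maximum principle. No connectivity is involved.

\section{From a Quantitative Fatou Theorem to Uniform Rectifiability}\label{s3}

We begin with the geometry. Call $Q\in\dd$ \emph{$\eps$-BAUP} if there is a union $\mathcal U$ of hyperplanes such that, inside $B(x_Q,10\ell(Q))$, every point of $E$ is within $\eps\ell(Q)$ of $\mathcal U$, and every point of $\mathcal U$ is within $\eps\ell(Q)$ of $E$.

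\begin{lemma}[{\cite[Theorem I.2.18]{DS2}; for the dyadic form see \cite[Section 2]{HLMN}}]\label{baup}
If, for every $\eps>0$, the cubes that are not $\eps$-BAUP form a Carleson family, then $E$ is UR.
\end{lemma}

Call $Q$ \emph{$M$-planar} if there is a hyperplane $P$ such that
\[
\dist(\cdot,P)\le5\ell(Q)\ \text{ on }Q,\qquad \delta\le5\ell(Q)\ \text{ on }P\cap B(x_Q,M\ell(Q)).
\]

\begin{lemma}\label{planar}
If, for every $M\ge1$, the cubes that are not $M$-planar form a Carleson family, then $E$ is UR.
\end{lemma}

\begin{proof}
Given $\eps$, choose $j\ge0$ with $5\cdot2^{-j}\le\eps$, and let $M=2^{j+5}$. For $Q\in\dd$, consider the cubes $Q'$ of side $2^{-j}\ell(Q)$ that meet $B(x_Q,10\ell(Q))$. Each ball $B(x_{Q'},M\ell(Q'))$ contains $B(x_Q,10\ell(Q))$. So if all the $Q'$ are $M$-planar, the union of their planes shows that $Q$ is $\eps$-BAUP.

Hence to each cube $Q$ that is not $\eps$-BAUP we can assign one such $Q'$ that is not $M$-planar. We have $\sigma(Q)\lesssim_j\sigma(Q')$, and each $Q'$ is assigned a bounded number of times. If $Q\subset R$, then $Q'$ lies in one of boundedly many cubes of the generation of $R$. Lemma \ref{baup} therefore applies.
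\end{proof}

The next two lemmas say that a solution of linear growth is usually close to being affine where it is positive, and that this produces planes.

\begin{lemma}\label{hess}
Assume \eqref{point} and \eqref{L1}. Let $T\in\dd$, let $F\subset T$ be non-empty, and let $d=\dist(\cdot,F)$ and $0<r_0\le\ell(T)$. Suppose that $\cL^*v=0$ and $0\le v\le\Lambda d$ in $\Omega\cap\{d<r_0\}$. Then for $N\ge4$,
\[
\int_{\Omega\cap\{d\le\min(N\delta,\,r_0/4)\}}v\,|\nabla^2v|^2\lesssim_{N,\Lambda}\sigma(T).
\]
\end{lemma}

\begin{proof}
Let $0\le\chi\le1$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For small $s>0$, define on $\Omega$
\[
\xi=\chi\Big(\frac d{N\delta}\Big)\,\chi\Big(\frac{4d}{r_0}\Big)\Big(1-\chi\Big(\frac ds\Big)\Big).
\]
The support of $\xi$ is a compact subset of $\Omega$. On it we have $d\approx\delta$, $|\nabla\xi|\lesssim1/\delta$ and $v\lesssim\delta$, and also $|\nabla v|\lesssim1$ by Lemma \ref{std}(i).

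Suppose that $\nabla\xi(X)\ne0$ and $y\in E\cap B(X,2\delta(X))$. Then $y\in\Delta(x_T,3\ell(T))$, and $\delta(X)$ is comparable to one of the three numbers $d(y)$, $r_0$, $s$. Indeed, the first factor varies only where $N\delta\le d\le2N\delta$, and there $2\delta(X)\le d(y)\le(2N+2)\delta(X)$. Since $\sigma(B(X,2\delta(X)))\gtrsim\delta(X)^n$, Fubini's theorem gives
\[
\int|\nabla\xi|\lesssim\int_{\Delta(x_T,3\ell(T))}\int_{\{\nabla\xi(X)\ne0,\ |X-y|<2\delta(X)\}}\frac{dX}{\delta(X)^{n+1}}\,d\sigma(y)\lesssim\sigma(T).
\]
By \eqref{point} and \eqref{L1}, the function $e=|\nabla\xi|+\xi|\nabla A|$ thus satisfies $ev\lesssim1$ and $\int e\lesssim\sigma(T)$.

Let $a=(A+A^T)/2$. We denote derivatives of $v$ by subscripts and sum over repeated indices. Put $f=a_{ij}v_{ij}$. The equation gives $|f|\lesssim|\nabla A||\nabla v|$. For the vector field
\[
Y_i=v\,a_{ij}v_{jk}v_k-\tfrac12|\nabla v|^2a_{ij}v_j-vfv_i
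\]
we have
\begin{equation}\label{bern}
\begin{split}
\dv Y=v\,a_{ij}v_{ik}v_{jk}&+v\big[(\partial_ia_{ij})v_{jk}v_k-(\partial_ka_{ij})v_{ij}v_k-f\Delta v\big]\\
&-\tfrac12|\nabla v|^2\big[(\partial_ia_{ij})v_j+3f\big].
\end{split}
\end{equation}
For smooth $v$ this is the product rule: the terms $\pm a_{ij}v_iv_{jk}v_k$ cancel because $a$ is symmetric, and the third derivatives cancel by the definition of $f$. By mollifying $v$, it holds in the sense of distributions for $v\in W^{2,2}_{\rm loc}\cap C^1$.

On the support of $\xi$ we have $|Y|\lesssim v|\nabla^2v|+1$, and the last two terms of \eqref{bern} are $O\big(|\nabla A|(v|\nabla^2v|+1)\big)$. Testing \eqref{bern} with $\xi^2$ and using ellipticity, we get
\[
\int\xi^2v|\nabla^2v|^2\lesssim\int\xi e\,\big(v|\nabla^2v|+1\big)
\le\Big(\int\xi^2v|\nabla^2v|^2\Big)^{1/2}\Big(\int e^2v\Big)^{1/2}+\int e .
\]
The left side is finite, so it is $\lesssim\sigma(T)$. Now let $s\to0$.
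\end{proof}

\begin{lemma}\label{compact}
Assume \eqref{point}. Given $\Lambda,M\ge1$, there is $N\ge4$, depending only on $\Lambda$, $M$ and the allowable parameters, with the following property. Let $x\in E$ and $0<Nr<\diam E$. Let $v$ be continuous on $B(x,Nr)$, vanish outside $\Omega$, and solve $\cL^*v=0$ in $\Omega\cap B(x,Nr)$. Suppose that
\[
0\le v(X)\le\Lambda|X-x|,\qquad\sup_{B(x,r)}v\ge\frac r\Lambda,\qquad
\int_{\Omega\cap B(x,Nr)\cap\{\delta>r/N\}}v|\nabla^2v|^2\le\frac{r^n}N .
\]
Then there is a hyperplane $P$ with $\dist(x,P)\le r$ such that $\delta\le r$ on $P\cap B(x,Mr)$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $\Omega_k,A_k,v_k$ with $N=k$ and with the same allowable parameters. After translating and rescaling, $x=0$ and $r=1$. Let $\delta_k=\dist(\cdot,\partial\Omega_k)$. By Lemma \ref{std}(i) and (ii), on each bounded set the $v_k$ are equicontinuous and satisfy $v_k\lesssim\delta_k^\alpha$, for $k$ large. Passing to a subsequence, $v_k\to v$ and $\delta_k\to\delta_\infty$ locally uniformly in $\ree$. Then $v\ge0$, $v$ vanishes where $\delta_\infty$ does, and $v(Y)>0$ for some $|Y|\le1$.

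For large $k$, a ball compactly contained in $\{\delta_\infty>0\}$ either lies in $\Omega_k$ or misses it. So $v$ is $C^1$ on $\{\delta_\infty>0\}$, by Lemma \ref{std}(i). On a ball compactly contained in $\{v>0\}$, the integral hypothesis gives $\nabla^2v_k\to0$ in $L^2$. Hence $v$ agrees with an affine function $g$ on the component $O$ of $\{v>0\}$ that contains $Y$.

By continuity, $O$ is open and relatively closed in the connected set $\{g>0\}$, so $O=\{g>0\}$. Since $v(0)=0$, we have $g(0)\le0<g(Y)$. Thus $P=\{g=0\}$ is a hyperplane within distance $1$ of the origin.

Suppose that $\delta_\infty(Z)>0$ for some $Z\in P$. Then $v$ is $C^1$ near $Z$ and has a minimum at $Z$, so $\nabla v(Z)=0$. This is impossible, because $\nabla v=\nabla g\neq0$ on $O$. Hence $\delta_\infty=0$ on $P$, and $\delta_k\le1$ on $P\cap B(0,M)$ for large $k$. This is a contradiction.
\end{proof}

We can now prove the first half of Theorem \ref{tmain}.

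\begin{theorem}\label{tA}
Assume \eqref{point} and \eqref{L1}. Suppose that, for some subcatalog,
\begin{equation}\label{hyp}
\int_R\nn^Ru(x,1/2)\,d\sigma(x)\lesssim\sigma(R)
\end{equation}
for all $R\in\dd$ and all solutions of $\cL u=0$ in $\Omega$ with $|u|\le1$. Then $E$ is UR.
\end{theorem}

\begin{proof}
For $T\in\dd$, let $\widehat T$ be the descendant of $T$ that contains $x_T$ and has side $2^{-m}\ell(T)$. Choose a point $p_T\in V_{\widehat T}$. By \eqref{U1} and Lemma \ref{std}(iii), we can fix $m$ so large that, for all $T$,
\[
\omega^{p_T}(T)\ge\tfrac78,\qquad \ell(T)\lesssim\delta(p_T)<\min(\ell(T),\diam E).
\]
Let $\LD(T)$ consist of the maximal cubes $Q\subset T$ with
\[
\omega^{p_T}(Q)<\frac{\sigma(Q)}{8\sigma(T)},
\]
and let $\Tree(T)$ consist of the cubes in $T$ that lie in no member of $\LD(T)$. Note that $T\notin\LD(T)$. The set $E_T=T\setminus\bigcup_{Q\in\LD(T)}Q$ satisfies $\omega^{p_T}(E_T)\ge\frac78-\frac18=\frac34$.

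For $R\in\dd$, let $\Top(R)$ be the smallest family that contains $R$ and contains $\LD(T)$ whenever it contains $T$. As $T$ runs over $\Top(R)$, the families $\Tree(T)$ partition the subcubes of $R$, and the sets $E_T$ are pairwise disjoint.

\begin{claim}\label{pack}
$\sum_{T\in\Top(R)}\sigma(T)\le C_1\sigma(R)$.
\end{claim}

\begin{proof}[Proof of Claim \ref{pack}]
Let $\cF\subset\Top(R)$ be finite. For $T\in\cF$, let $k(T)$ be the number of $T'\in\cF$ with $\widehat T\subsetneq\widehat{T'}$, and put
\[
u(X)=\sum_{T\in\cF}(-1)^{k(T)}\omega^X(E_T).
\]
Since the $E_T$ are disjoint, $|u|\le1$ and $(-1)^{k(T)}u(p_T)\ge\frac34-\frac14=\frac12$.

The map $T\mapsto\widehat T$ is injective. So the cubes $\widehat T$, $T\in\cF$, that contain a given point $x$ form a chain $\widehat T_0\supsetneq\widehat T_1\supsetneq\cdots$, and $k(T_j)=j$. Thus $u$ jumps by at least $1$ from each $p_{T_j}$ to the next, and
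\[
\sum_{T\in\cF}\one_{\widehat T}(x)\le1+\nn^Ru(x,1/2).
\]
Integrate over $R$, and use \eqref{hyp} and $\sigma(T)\approx\sigma(\widehat T)$.
\end{proof}

Fix $M\geq1$, and let $\cB$ be any finite family of cubes that are not $M$-planar. By Lemma \ref{planar}, it suffices to bound $\|\cB\|$ independently of $\cB$. For $\lambda\geq1$, let
\[
F_T=\{x\in T:\ \sigma(T)\,\omega^{p_T}(\Delta(x,r))\le\lambda r^n\text{ for all }r>0\}.
\]
The weak type bound for the maximal function gives $\sigma(T\setminus F_T)\le C_2\sigma(T)/\lambda$. We fix $\lambda=2C_1C_2$, where $C_1,C_2\geq1$.

\begin{claim}\label{tree}
The cubes $Q\in\cB\cap\Tree(T)$ that meet $F_T$ have total measure at most $C_M\sigma(T)$.
\end{claim}

\begin{proof}[Proof of Claim \ref{tree}]
Let $v=\sigma(T)G(p_T,\cdot)$ and $r_0=c\,\delta(p_T)\approx\ell(T)$, with $c<1$ as in Lemma \ref{std}(iv). Let $Q\in\Tree(T)$, $x\in Q\cap F_T$ and $r=4\ell(Q)\le r_0$. Then $Q\subset\Delta(x,r/2)$ and $\sigma(T)\omega^{p_T}(Q)\ge\sigma(Q)/8$. So Lemma \ref{std}(iv) gives
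\[
\sup_{B(x,r)}v\ge r/\Lambda,\qquad v(X)\le\Lambda|X-x|\quad\text{on }B(x,r_0),
\]
for a constant $\Lambda\geq1$ depending only on the allowable parameters. The upper bound holds for every $x\in F_T$. Hence Lemma \ref{hess} applies with $F=F_T$.

Take $N$ from Lemma \ref{compact}. The cubes with $Nr>r_0/4$ belong to boundedly many generations, and contribute $\lesssim_M\sigma(T)$. Suppose that $Nr\le r_0/4$ and $Q\in\cB$. The conclusion of Lemma \ref{compact} would make $Q$ an $M$-planar cube, so its last hypothesis fails:
\[
\sigma(Q)\lesssim_M\int_{O_Q}v|\nabla^2v|^2,\qquad O_Q=\Omega\cap B(x,Nr)\cap\{\delta>r/N\}.
\]
The sets $O_Q$ have overlap bounded in terms of $N$, and $\dist(\cdot,F_T)\le\min(N^2\delta,r_0/4)$ on each of them. Summing, and using Lemma \ref{hess} with $N^2$ in place of $N$, we obtain the claim.
\end{proof}

The maximal subcubes of $T$ that miss $F_T$ have total measure at most $C_2\sigma(T)/\lambda$. So the cubes of $\cB$ inside $T$ that miss $F_T$ have total measure at most $\|\cB\|\,C_2\sigma(T)/\lambda$. Summing over $T\in\Top(R)$ and using both claims,
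\[
\sum_{Q\in\cB,\ Q\subset R}\sigma(Q)\le\Big(C_M+\frac{C_2}\lambda\|\cB\|\Big)C_1\sigma(R)=\Big(C_1C_M+\tfrac12\|\cB\|\Big)\sigma(R).
\]
Since $\cB$ is finite, $\|\cB\|<\infty$, and therefore $\|\cB\|\le2C_1C_M$.
\end{proof}

\section{From Uniform Rectifiability to a Quantitative Fatou Theorem}\label{s4}

As in \cite{BH}, the weaker condition \eqref{L2} is enough in this direction.

\begin{theorem}\label{tB}
Suppose that $E$ is UR. There is a subcatalog, independent of the operator, with the following property. If $A$ satisfies \eqref{point} and \eqref{L2}, $\cL u=0$ in $\Omega$ and $|u|\le1$, then
\[
\int_{R_0}\nn^{R_0}u(x,\eps)\,d\sigma(x)\lesssim\eps^{-2}\sigma(R_0)\qquad(R_0\in\dd,\ 0<\eps\le1).
\]
\end{theorem}

The hypotheses on $A$ are invariant under transposition, so the same subcatalog serves for $\cL^*$. The proof uses two lemmas. The first is the corona decomposition of David and Semmes \cite{DS1}, combined with their bilateral weak geometric lemma \cite{DS2}.

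\begin{lemma}[{\cite[Lemma 2.2]{HMM}}]\label{corona}
Let $E$ be UR, let $\theta>0$ be small, and let $M$ be large. Then $\dd$ can be partitioned into a family of bad cubes and a collection of regimes $\sbf$ such that:
\begin{enumerate}
\item[(i)] each $\sbf$ has a top cube $Q(\sbf)$ containing all its members, and any cube between a member and $Q(\sbf)$ is a member;
\item[(ii)] the bad cubes and the top cubes together form a Carleson family $\cF$, with $\|\cF\|$ bounded in terms of $\theta$, $M$, $n$ and the ADR and UR constants;
\item[(iii)] each $\sbf$ has a Lipschitz graph $\Gamma$ with constant at most $\theta$ such that, for $Q\in\sbf$ and inside $B(x_Q,M\ell(Q))$, we have $\dist(\cdot,\Gamma)<\theta\ell(Q)$ on $E$ and $\delta<\theta\ell(Q)$ on $\Gamma$.
\end{enumerate}
\end{lemma}

The second lemma counts jumps in a half-space, whose points we write as $(y,t)$. Fix $\Lambda\ge2$ and a half-open cube $I_0\subset\rn$. For dyadic subcubes $I$ of $I_0$, and for $j\geq1$, put
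\[
W_I^*=\Lambda I\times[\ell(I)/\Lambda,\Lambda\ell(I)],\qquad
\cP_j=\operatorname{int}(j\Lambda I_0)\times(0,j\Lambda\ell(I_0)),
\]
where cubes are dilated about their centers.

\begin{lemma}\label{half}
Let $\cA$ be a real, bounded, uniformly elliptic, locally Lipschitz matrix on $\cP_3$ with
\begin{equation}\label{dkp}
t|\nabla\cA|\lesssim1,\qquad\int_{\cP_3}t|\nabla\cA|^2\lesssim|I_0|.
\end{equation}
Let $\dv\cA\nabla u=0$ and $|u|\le1$ in $\cP_3$, and let $0<\eps\le1$. Then there is a family $\cK$ of dyadic subcubes of $I_0$, with $\sum_{I\in\cK}|I|\lesssim_\Lambda\eps^{-2}|I_0|$, that has the following property. If $I'\subset I$, $X\in W_I^*$, $X'\in W_{I'}^*$ and $|u(X)-u(X')|>\eps$, then some $J$ with $I'\subset J\subset I$ belongs to $\cK$.
\end{lemma}

\begin{proof}
Put $b=\cA_{n+1,n+1}\approx1$ and $\beta=(\cA_{n+1,j}/b)_{1\le j\le n}$. For a constant $|c|\le1$, let $w=(u-c)^2$, so that $\dv\cA\nabla w=2\cA\nabla u\cdot\nabla u$. The product rule gives
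\begin{align*}
\dv\Big(\frac tb\,\cA\nabla w\Big)&=\partial_tw+\beta\cdot\nabla_yw+\frac{2t}b\,\cA\nabla u\cdot\nabla u+O(t|\nabla\cA||\nabla w|),\\
\dv\big(t\beta\,\partial_tw,\,-t\beta\cdot\nabla_yw\big)&=-\beta\cdot\nabla_yw+O(t|\nabla\cA||\nabla w|).
\end{align*}
Both fields are continuous, belong to $W^{1,2}_{\rm loc}$, and are $O(t|\nabla w|)$. Add the two identities and integrate over a finite union $\cS$ of closed boxes in $\cP_3$ with sides parallel to the axes. Let $\partial_+\cS$ and $\partial_-\cS$ be the parts of $\partial\cS$ with outer normal $e_{n+1}$ and $-e_{n+1}$. We obtain
\begin{equation}\label{flux}
\int_{\partial_-\cS}w-\int_{\partial_+\cS}w=\int_\cS\frac{2t}b\,\cA\nabla u\cdot\nabla u
+O\Big(\int_{\partial\cS}t|\nabla w|+\int_\cS t|\nabla\cA||\nabla w|\Big).
\end{equation}

First take $c=0$ and $\cS=\overline{\cP_2}\cap\{t\ge s\}$. There $t|\nabla u|\lesssim1$ by Lemma \ref{std}(i), so all boundary terms are $O(|I_0|)$. By ellipticity, Cauchy--Schwarz and \eqref{dkp}, we get $\int_\cS t|\nabla u|^2\lesssim|I_0|$, uniformly in $s>0$. Put $\alpha_I=\ell(I)\sup_{W_I^*}|\nabla u|$. By Lemma \ref{std}(i) and bounded overlap,
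\begin{equation}\label{cme}
\sum_I\alpha_I^2|I|\lesssim\int_{\cP_2}t|\nabla u|^2\lesssim|I_0|.
\end{equation}
Note that the oscillation of $u$ on $W_I^*$ is $\lesssim\alpha_I$.

Let $m_I$ be the mean of $u$ over $I\times\{\ell(I)\}$. The \emph{successors} of $I$ are the maximal $I'\subset I$ with $|m_{I'}-m_I|>\eps$. Let $\cK_1$ consist of $I_0$, its successors, their successors, and so on. For $I\in\cK_1$, let $\cT(I)$ consist of the cubes $J\subset I$ that lie in no successor of $I$.

To estimate $\cK_1$, fix $s=2^{-k}\ell(I_0)$ and discard, for the moment, all cubes of side less than $s$. For $I\in\cK_1$ let
\[
\cS_I=\bigcup_{J\in\cT(I)}W_J,\qquad W_J=\overline J\times[\ell(J)/2,\ell(J)].
\]
Up to boundaries, $\cS_I$ is the box $I\times[s/2,\ell(I)]$ with the corresponding boxes of the successors removed. So $H^n(\partial\cS_I)\lesssim|I|$, the set $\partial_+\cS_I$ is the face $I\times\{\ell(I)\}$, and $\partial_-\cS_I$ contains $I'\times\{\ell(I')\}$ for every successor $I'$.

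We apply \eqref{flux} to $\cS_I$ with $c=m_I$. By Jensen's inequality, and by the bound on the oscillation,
\[
\int_{\partial_-\cS_I}w\ge\eps^2\sum_{I'\text{ successor of }I}|I'|,\qquad\int_{\partial_+\cS_I}w\lesssim\alpha_I^2|I|.
\]
On $W_J$, for $J\in\cT(I)$, we have $|u-m_I|\lesssim\eps+\alpha_J$, and hence $t|\nabla w|\lesssim\eps\alpha_J+\alpha_J^2$. The numbers $H^n(\partial\cS_I\cap W_J)$ are $\lesssim|J|$, and their sum is $\lesssim|I|$. By Cauchy--Schwarz,
\[
\int_{\partial\cS_I}t|\nabla w|\lesssim\eps|I|^{1/2}\Big(\sum_{J\in\cT(I)}\alpha_J^2|J|\Big)^{1/2}+\sum_{J\in\cT(I)}\alpha_J^2|J|.
\]
The solid integrals in \eqref{flux} are $\lesssim\int_{\cS_I}t(|\nabla u|^2+|\nabla\cA|^2)$.

Now sum over $I\in\cK_1$. The families $\cT(I)$ are disjoint, so \eqref{dkp}, \eqref{cme} and Cauchy--Schwarz show that the finite sum $\Sigma=\sum_{I\in\cK_1}|I|$ satisfies
\[
\eps^2(\Sigma-|I_0|)\lesssim|I_0|+\eps\,\Sigma^{1/2}|I_0|^{1/2}.
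\]
Hence $\Sigma\lesssim\eps^{-2}|I_0|$. Letting $s\to0$ gives the same bound for the whole of $\cK_1$.

Let $\cK=\cK_1\cup\{I:\alpha_I>\eps\}$. By \eqref{cme}, it has the required total measure. Suppose that no $J$ with $I'\subset J\subset I$ lies in $\cK$. Then $I$ and $I'$ belong to the same family $\cT(\cdot)$, so $|m_I-m_{I'}|\le2\eps$. Also $\alpha_I,\alpha_{I'}\le\eps$. Therefore $|u(X)-u(X')|\le C\eps$ for $X\in W_I^*$ and $X'\in W_{I'}^*$. Replacing $\eps$ by $\eps/C$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tB}]
Apply Lemma \ref{corona} with $M$ sufficiently large in terms of $n$ and $\kappa$, and with a small $\theta\le1/(16\kappa^2)$. For bad cubes, choose $V_Q$ arbitrarily.

Fix a regime $\sbf$. Use orthogonal coordinates $X=(y,s)$ in which $\Gamma=\{s=\varphi(y)\}$. Write $\pi(X)=y$, $y_Q=\pi(x_Q)$ and $h(X)=s-\varphi(y)$. Thus $\dist(\cdot,\Gamma)\le|h|\le(1+\theta)\dist(\cdot,\Gamma)$. For $Q\in\sbf$, Lemma \ref{corona}(iii) and \eqref{U1} give
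\begin{equation}\label{height}
|h|<2\theta\ell(Q)\ \text{ on }\Delta(x_Q,M\ell(Q)),\qquad
\frac{\ell(Q)}{2\kappa}\le|h|\le2\kappa\ell(Q)\ \text{ on }U_Q.
\end{equation}
For the lower bound we used that $\delta\le\dist(\cdot,\Gamma)+\theta\ell(Q)$ on $U_Q$. The two sets
\[
Z_Q^\pm=\{|y-y_Q|<M\ell(Q)/4,\ \ 2\theta\ell(Q)\le\pm h<M\ell(Q)/4\}
\]
are connected and lie in $B(x_Q,M\ell(Q))$. By \eqref{height}, they miss $E$ and together cover $U_Q$. If $Q'$ is a child of $Q$, then $Z_{Q'}^\pm$ meets $Z_Q^\pm$. So each of the sets $Z^\pm=\bigcup_{Q\in\sbf}Z_Q^\pm$ is connected and misses $E$. One of them meets $U_{Q(\sbf)}$, and therefore lies in $\Omega$. After a reflection we may assume that $Z^+\subset\Omega$.

For $Q\in\sbf$, the point $x_Q+\ell(Q)e_{n+1}$ lies in $Z_Q^+$, and by \eqref{height} its distance to $E$ is at least $\ell(Q)/2$. By \eqref{U2} it lies in $U_Q$. Let $V_Q$ be its component. Since $h$ does not vanish on $U_Q$, we have $h>0$ on $V_Q$. This defines the subcatalog.

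Now fix $u$ and $\eps$.

\begin{claim}\label{mark}
Let $R\in\sbf$. For the cubes $P\in\sbf$ contained in $R$ there are Borel sets $P^\sharp\subset P$, with $\sum_P\sigma(P^\sharp)\lesssim\eps^{-2}\sigma(R)$, that have the following property. Suppose that $x\in Q'\subset Q\subset R$ with $Q',Q\in\sbf$, and that $|u(X)-u(X')|>\eps$ for some $X\in V_Q$ and $X'\in V_{Q'}$. Then $x\in P^\sharp$ for some $P$ with $Q'\subset P\subset Q$.
\end{claim}

\begin{proof}[Proof of Claim \ref{mark}]
Define
\[
d(y)=\inf\{|y-y_Q|+\ell(Q):Q\in\sbf,\ Q\subset R\},\qquad\psi=\varphi+2\theta d .
\]
Then $\psi$ is $3\theta$-Lipschitz. We first check that
\[
D:=\{|y-y_R|<M\ell(R)/4,\ \ 2\theta d(y)<h<M\ell(R)/4\}\subset\Omega .
\]
Given $X\in D$, choose $Q\in\sbf$, $Q\subset R$, with $2\theta(|y-y_Q|+\ell(Q))<h(X)$. Let $P$ be the largest cube with $Q\subset P\subset R$ and $2\theta\ell(P)<h(X)$. If $P=R$, then $X\in Z_R^+$. Otherwise $h(X)\le4\theta\ell(P)$, so $|y-y_P|\le3\ell(P)$ and $X\in Z_P^+$. In both cases $X\in\Omega$.

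If $Q\in\sbf$, $Q\subset R$ and $(y,s)\in V_Q$, then $d(y)\le(\kappa+1)\ell(Q)$. By \eqref{height} and the choice of $\theta$,
\begin{equation}\label{above}
\ell(Q)/(4\kappa)\le s-\psi(y)\le2\kappa\ell(Q).
\end{equation}

We flatten the graph of $\psi$ by the Dahlberg--Kenig--Stein map
\[
\Phi(y,t)=(y,\,t+\zeta_t*\psi(y)),\qquad\zeta_t=t^{-n}\zeta(\cdot/t),
\]
where $\zeta\ge0$ is smooth, is supported in the unit ball and has integral $1$. The derivatives of $\zeta_t*\psi(y)$ in $y$ and in $t$ are at most $3\theta$. So $\Phi$ is a smooth bi-Lipschitz map of the upper half-space onto $\{s>\psi(y)\}$, and $t/2\le s-\psi(y)\le2t$ when $(y,s)=\Phi(y,t)$.

Let $I_0$ be the cube with center $y_R$ and side $4\ell(R)$, and let $\Lambda=32\kappa$. If $M$ is large in terms of $n$ and $\kappa$, then $\Phi(\cP_4)\subset D\subset\Omega$. Hence $\delta\circ\Phi\gtrsim t$ on $\cP_3$. There $u\circ\Phi$ is a solution for the matrix
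\[
\cA=(\det D\Phi)\,(D\Phi)^{-1}(A\circ\Phi)(D\Phi)^{-T},
\]
and $|\nabla\cA|\lesssim|\nabla A|\circ\Phi+|\nabla^2\Phi|$. The first term obeys the bounds in \eqref{dkp}, by \eqref{point} and \eqref{L2}. Each entry of $t\nabla^2\Phi$ has the form $\Psi_t*\nabla\psi$, with $\Psi$ smooth, compactly supported and of mean zero. So the second term obeys them too, by Plancherel's theorem applied to a localization of $\nabla\psi$. Let $\cK$ be the family that Lemma \ref{half} gives for $u\circ\Phi$.

For $P\in\sbf$ with $P\subset R$, and $x\in P$, let $I(x,P)$ be the dyadic subcube of $I_0$ of side $4\ell(P)$ that contains $\pi(x)$. By \eqref{U1} and \eqref{above}, $\Phi^{-1}(V_P)\subset W^*_{I(x,P)}$. Put
\[
P^\sharp=\{x\in P:I(x,P)\in\cK\}.
\]
The stated property of these sets is now the conclusion of Lemma \ref{half}.

Finally, fix $I\in\cK$. The sets $P\cap\pi^{-1}(I)$ with $4\ell(P)=\ell(I)$ are disjoint. By \eqref{height} they lie in $\{y\in I,\ |h|\le\theta\ell(I)\}$, a set of diameter $\lesssim\ell(I)$. Their total measure is thus $\lesssim|I|$. Summing over $I$ gives $\sum_P\sigma(P^\sharp)\lesssim\sum_{I\in\cK}|I|\lesssim\eps^{-2}\sigma(R)$.
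\end{proof}

Fix $R_0\in\dd$, and let $\cF$ be the Carleson family of Lemma \ref{corona}(ii). Consider the regimes $\sbf$ that contain a subcube of $R_0$. Put $R_\sbf=Q(\sbf)$ if $Q(\sbf)\subset R_0$. Otherwise $R_0\in\sbf$, which happens for at most one regime, and we put $R_\sbf=R_0$. Then $\sum_\sbf\sigma(R_\sbf)\lesssim\sigma(R_0)$. Apply Claim \ref{mark} to each $R_\sbf$.

Let $Q_1\supsetneq\dots\supsetneq Q_{k_0+1}\ni x$ be as in the definition of $\nn^{R_0}u(x,\eps)$. If $Q_k$ and $Q_{k+1}$ lie in a common regime, then $x\in P^\sharp$ for some $P$ with $Q_{k+1}\subset P\subset Q_k$. Each $P$ arises for at most two values of $k$. If they do not, there is $P\in\cF$ with $Q_{k+1}\subset P\subsetneq Q_k$, namely $Q_{k+1}$ if that cube is bad, and the top of its regime if not. Each such $P$ arises for at most one $k$. Therefore
\[
\nn^{R_0}u(x,\eps)\le\sum_{P\in\cF,\ P\subset R_0}\one_P(x)+2\sum_\sbf\ \sum_{P\in\sbf,\ P\subset R_\sbf}\one_{P^\sharp}(x).
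\]
The integral of the right side is $\lesssim\sigma(R_0)+\eps^{-2}\sum_\sbf\sigma(R_\sbf)\lesssim\eps^{-2}\sigma(R_0)$.
\end{proof}

\section{Remarks on the Hypotheses}

\begin{remark}
In Theorem \ref{tA}, the jump size $1/2$ may be replaced by any fixed $\eps<2$. To see this, replace $7/8$ by $1-\gamma$, and the factor $1/8$ in the definition of $\LD(T)$ by $\gamma$. The solution in Claim \ref{pack} then jumps by at least $2-8\gamma$, which exceeds $\eps$ for small $\gamma$. For $\eps\ge2$ the counting function vanishes identically.
\end{remark}

\begin{remark}
Claim \ref{pack} uses no regularity of $A$. Condition \eqref{L1} enters only through Lemma \ref{hess}. Our argument does not show whether \eqref{L2} would suffice in Theorem \ref{tA}.
\end{remark}

\begin{remark}
The proof of Lemma \ref{planar} works with any fixed constant in place of $5$. It therefore gives a short proof of the result of \cite{HLMN} that the weak half-space approximation property implies uniform rectifiability.
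\end{remark}

\end{document}
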